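\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\kk}{\mathfrak k}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\Weyl}{\mathbb A}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
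\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Vertex operator algebras and toroidal modules of small growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible bounded module of nonzero level for a toroidal Lie algebra in $N+1$ variables is a module for the toroidal vertex operator algebra whenever its top has Gelfand--Kirillov dimension less than $2N$. No weight decomposition is assumed, and the bound is best possible. The result extends to reducible modules once higher jets are added to the vertex algebra.
\end{abstract}

\section{Introduction}

This paper concerns the reach of the vertex operator construction for toroidal Lie algebras. For an affine Kac--Moody algebra, every bounded module of a given level is a module for the corresponding vertex operator algebra (VOA). For toroidal algebras the analogous statement is false, and we find the exact rate of growth at which it begins to fail.

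Let $\dg$ be a finite dimensional simple Lie algebra and let $\R$ be the ring of Laurent polynomials in $t_0,\dots,t_N$, where $N\ge1$. The full toroidal algebra is
\begin{equation}
\g=\dg\otimes\R\oplus\K\oplus\D,
\end{equation}
where $\K=\Omega^1_\R/d\R$ and $\D=\operatorname{Der}\R$. Leaving out the vector fields in the direction of $t_0$ gives a subalgebra $\g_\tau$. Both are graded by the degree in $t_0$. An irreducible bounded module is determined by its top $T$, which may be any irreducible module for the degree zero part $\g_0$. The central element $dt_0/t_0$ acts by a scalar $c$, the level.

Berman and Billig \cite{BB} studied the tops
\begin{equation}\label{tensor}
T=\C[t_1^{\pm1},\dots,t_N^{\pm1}]\otimes\dot V\otimes W,
\end{equation}
with $\dot V$ and $W$ finite dimensional irreducible modules for $\dg$ and $gl_N$. Berman, Billig and Szmigielski \cite{BBS} showed that $\g_\tau$ acts on a VOA $V$ built from half of a hyperbolic lattice and from affine $\dg$ and $gl_N$. For $c\ne0$, and away from the critical levels, they realized the modules with top \eqref{tensor} as $V$-modules. Billig \cite{B1} added a Virasoro field to $V$ and extended this to $\g$ and to all $c\ne0$. He also proved a converse: every irreducible bounded module of nonzero level with finite dimensional weight spaces is a $V$-module. Later Pal \cite{P} classified all irreducible $\g$-modules with finite dimensional weight spaces. For vector fields at level zero see \cite{BF}.

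These converse results begin with finite dimensional weight spaces, a property which most irreducible $V$-modules lack. The first factor in \eqref{tensor} may be replaced by any irreducible module over the differential operators on the torus, the other two may be infinite dimensional, and the top need not be a tensor product. One would like to recognize such modules from the toroidal algebra alone.

We do this by means of the Gelfand--Kirillov dimension of the top. At nonzero level it is at least $N$, and for the modules of \cite{BBS,B1} it equals $N$. Our main result, Theorem \ref{main}, says that
\begin{quote}
{\sl every irreducible bounded module of level $c\ne0$ with $\GK T<2N$ is a $V$-module, and there are irreducible bounded modules of level $c$ with $\GK T=2N$ which are not.}
\end{quote}
It holds for both $\g$ and $\g_\tau$, for the whole two-parameter family of cocycles of \cite{BBS}, and at the critical levels. The modules obtained include ones with no weight vectors and, for $N\ge2$, weight modules with infinite dimensional weight spaces. As a consequence we classify the irreducible bounded modules of least growth in terms of holonomic modules on the torus.

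For reducible modules $V$ is too small, even in dimension $N$. We replace its affine and Virasoro part by a vertex algebra $\W$ containing jets of all orders. Theorem \ref{jets} extends the vertex operator formulas to $\W$ and shows that they produce every bounded module of nonzero level and dimension less than $2N$. Again the bound is exact. We do not treat level zero, and we do not classify the modules of dimension $2N$ or more.

The second section sets up the toroidal algebras, and the third recalls $V$ and its modules. The main work is in the fourth section. At nonzero level, $\g_0$ supplies a Weyl algebra of rank $N$. We show that certain elements commuting with it must be locally nilpotent, since otherwise they would contribute a further $N$ to the growth. This forces the action of the toroidal algebra to be polynomial in the exponents. The fifth section deduces the main theorem, and the sixth deals with reducible modules.

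Several of the ideas used here have earlier sources. Polynomial actions go back to \cite{BB}. Splitting a Weyl algebra off an enveloping algebra was used for polynomial vector fields by Liu and Zhao \cite{LZ}, and tensor modules over arbitrary modules for the Weyl algebra were studied in \cite{LLZ}. That one locally nilpotent element can force all elements of large degree to kill a vector is an idea found in \cite{MNTZ}. Fock modules involving higher jets were constructed by Larsson \cite{L}. The formulas of the last section, without the higher jets, are of the kind used in \cite{B2}.

\section{Toroidal algebras}

Put $k_\alpha=dt_\alpha/t_\alpha$ and $d_\alpha=t_\alpha\,\dd/\dd t_\alpha$. The indices $\alpha,\beta$ run from $0$ to $N$, and $i,s$ run from $1$ to $N$. We write $\R_N=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ and $t^m=t_1^{m_1}\cdots t_N^{m_N}$ for $m\in\Z^N$. Fix a nondegenerate invariant form on $\dg$, an element $h\in\dg$ with $(h,h)=1$, and $\mu,\nu\in\C$.

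The space $\K$ is central in $\dg\otimes\R\oplus\K$, and
\begin{equation}
[f_1g_1,f_2g_2]=f_1f_2[g_1,g_2]+(g_1,g_2)f_2\,df_1 .
\end{equation}
Vector fields act on $\dg\otimes\R\oplus\K$ by Lie derivatives. Their own bracket is $[v,w]=[v,w]_\D+\tau(v,w)$, where
\begin{equation}\label{tau}
\tau(v,w)=\mu\sum_{\alpha,\beta}\dd_\alpha v^\beta\,d(\dd_\beta w^\alpha)+\nu\,\dv v\;d(\dv w).
\end{equation}
Here components, derivatives and divergence refer to the coordinates $\log t_\alpha$. This is the cocycle $\mu\tau_1+\nu\tau_2$ of \cite{BBS}. The subalgebra $\g_\tau$ has $\sum_s\R d_s$ in place of $\D$. Each substitution $t_i\mapsto t_i^{-1}$ is an automorphism of both algebras.

We give all statements and proofs for $\g$. Those for $\g_\tau$ are obtained by deleting the elements $fd_0$, together with the fields $L$ and the vector $\omega$ which represent them below. Throughout, $c$ is a nonzero complex number, and {\sl level $c$} means that $k_0$ acts as $c$.

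Write $\g=\bigoplus_j\g_j$ for the grading by degree in $t_0$. A {\sl bounded} module is a module $M=\bigoplus_{n\ge0}M_n$ with $\g_jM_n\subset M_{n-j}$. We call it irreducible if $M_0\ne0$ and its only graded submodules are $0$ and $M$. Its {\sl top} $T=M_0$ is then an irreducible $\g_0$-module. Moreover, $M$ is the quotient $L(T)$ of the module induced from $T$ by the largest graded submodule meeting $T$ trivially. Every irreducible $\g_0$-module is the top of exactly one such $M$.

For a $\g_0$-module $T$ put
\begin{equation}
\GK T=\sup_{F,w}\ \limsup_{n\to\infty}\frac{\log\dim F^nw}{\log n},
\end{equation}
where $w\in T$ and $F$ runs over the finite dimensional subspaces of $U(\g_0)$ containing $1$. The dimension of a $\g$-module always means its dimension over $\g_0$. It does not increase on passing to a subalgebra, a submodule or a quotient.

Let $\Weyl_r$ be the Weyl algebra of rank $r$ over a field of characteristic zero, and let $F$ be the span of $1$ and its $2r$ standard generators. We use Bernstein's inequality in the form
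\begin{equation}\label{bern}
\dim F^nw\ge\varepsilon_rn^r
\end{equation}
for every nonzero vector $w$ of every $\Weyl_r$-module. The constant $\varepsilon_r>0$ depends only on $r$, because $F^n$ embeds in $\operatorname{Hom}(F^nw,F^{2n}w)$; see \cite[Chapter 9]{C}.

We shall need to evaluate \eqref{tau} in other coordinates. The following lemma shows that this only changes the way vector fields are lifted to $\g$. The case $\alpha=0$ is the change of generators used in \cite{B1}.

\begin{lemma}\label{coord}
Let $\tau$ be given by \eqref{tau} in coordinates each of which is $t_\beta$ or $\log t_\beta$. Suppose that $\log t_\alpha$ is one of them, and let $\tau'$ be the cocycle obtained on replacing it by $t_\alpha$. Put
$$\phi(v)=\mu\,\dd_\alpha v^\alpha+\nu\dv v+\tfrac12(\mu+\nu)v^\alpha,\qquad v^\flat=v-\phi(v)k_\alpha,$$
with no summation over $\alpha$. Then $[v^\flat,w^\flat]=([v,w]_\D)^\flat+\tau'(v,w)$.
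\end{lemma}

\pf The change adds $v^\alpha$ to $\dd_\alpha v^\alpha$. For $\beta\ne\alpha$ it multiplies $\dd_\alpha v^\beta$ by $t_\alpha^{-1}$ and $\dd_\beta v^\alpha$ by $t_\alpha$. Hence, modulo exact forms, $\tau'(v,w)-\tau(v,w)$ equals
$$\phi(v)\,dw^\alpha-\phi(w)\,dv^\alpha+\mu\sum_\beta(\dd_\alpha v^\beta\,\dd_\beta w^\alpha-\dd_\alpha w^\beta\,\dd_\beta v^\alpha)k_\alpha .$$
Since $[v,fk_\alpha]=v(f)k_\alpha+f\,dv^\alpha$, this is also the value of $\phi([v,w]_\D)k_\alpha-[v,\phi(w)k_\alpha]+[w,\phi(v)k_\alpha]$. \eop

\section{Vertex operator algebras}

As in \cite{BBS}, the homogeneous spaces of a VOA may be infinite dimensional. We write $Y(u,z)=\sum u_{(n)}z^{-n-1}$.

\begin{center}{\sl The lattice factor}\end{center}

Consider the Heisenberg algebra whose only nonzero brackets are $[a_i(n),b_i(-n)]=n$. Its Fock space $S$ is the polynomial ring in the $a_i(-n)$ and $b_i(-n)$, $n\ge1$. The space $V^+_{Lat}=\bigoplus_{m\in\Z^N}S\otimes e^{m\cdot a}$ is a sub-VOA of the hyperbolic lattice VOA.

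Let $\DD$ be the algebra of differential operators on the $N$-dimensional torus, generated by $x_i^{\pm1}$ and $\vartheta_i=x_i\,\dd/\dd x_i$. For any $\DD$-module $\mathcal N$, the usual vertex operators make $S\otimes\mathcal N$ a $V^+_{Lat}$-module, with $e^{m\cdot a}$, $b_i(0)$, $a_i(0)$ acting as $x^m$, $\vartheta_i$, $0$ respectively \cite{BDT}.

\begin{center}{\sl The Virasoro-affine factor}\end{center}

Let $\f$ be the central extension of $(\dg\oplus gl_N)\otimes\C[t_0^{\pm1}]\rtimes\operatorname{Der}\C[t_0^{\pm1}]$ described as follows. Its universal vertex algebra $V_\f$ is generated by currents $g\in\dg$ and $A\in gl_N$ and by a Virasoro vector $\omega$. The nonzero central terms are
\begin{align*}
g_{(1)}g'&=c(g,g'),&A_{(1)}B&=(1-\mu c)\tr AB-\nu c\tr A\tr B,\\
\omega_{(2)}A&=(2\nu c-1)\tr A,&\omega_{(3)}\omega&=6(\mu+\nu)c-N.
\end{align*}
The toroidal VOA is $V=V^+_{Lat}\otimes V_\f$. In the next theorem $\flat$ is the map of Lemma \ref{coord} for $\alpha=0$.

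\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{BBS}, \cite[Section 5]{B1}}]\label{known}
Every $V$-module is a $\g$-module of level $c$ under the assignment
\begin{align*}
\textstyle\sum_j t_0^jt^mg\,z^{-j-1}&\mapsto Y(e^{m\cdot a}\otimes g,z),\\
\textstyle\sum_j t_0^jt^mk_0\,z^{-j}&\mapsto c\,Y(e^{m\cdot a}\otimes1,z),\\
\textstyle\sum_j t_0^jt^mk_s\,z^{-j-1}&\mapsto c\,Y(a_s(-1)e^{m\cdot a}\otimes1,z),\\
\textstyle\sum_j (t_0^jt^md_s)^\flat z^{-j-1}&\mapsto Y\big(b_s(-1)e^{m\cdot a}\otimes1+\textstyle\sum_im_ie^{m\cdot a}\otimes E_{is},z\big),\\
-\textstyle\sum_j (t_0^jt^md_0)^\flat z^{-j-2}&\mapsto Y\big(e^{m\cdot a}\otimes\omega+\textstyle\sum_{i,s}m_ia_s(-1)e^{m\cdot a}\otimes E_{is}\\
&\qquad+\textstyle\sum_i\big(a_i(-1)b_i(-1)+\mu c\,m_ia_i(-2)\big)e^{m\cdot a}\otimes1,z\big).
\end{align*}
The vectors on the right generate $V$.
\end{theorem}

The map $\flat$ does not appear in \cite{BBS}; on $\g_\tau$ it is an automorphism.

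\begin{center}{\sl Tops of $V$-modules}\end{center}

Let $\A=\DD\otimes U(\dg\oplus gl_N\oplus\C d_0)$. There is a surjective homomorphism $U(\g_0)\to\A$ given by
\begin{equation}\label{top}
\begin{gathered}
t^mg\mapsto x^mg,\qquad t^mk_0\mapsto cx^m,\qquad t^mk_s\mapsto0,\qquad t^md_0\mapsto x^md_0,\\
t^md_s\mapsto x^m\Big(\vartheta_s+\sum_im_iE_{is}\Big).
\end{gathered}
\end{equation}
Suppose that a bounded $\g$-module comes from a $V$-module. On its top, the degree zero mode of a normally ordered product above reduces to the product of the degree zero modes. Also $a_s(0)=0$ there, since $a_s(-1)e^{a_s}$ is the derivative of $e^{a_s}$. Thus $\g_0$ acts on the top through \eqref{top}, with
\begin{equation}\label{shift}
g_{(0)}=g,\qquad A_{(0)}=A-\nu c\tr A,\qquad\omega_{(1)}=\tfrac12(\mu+\nu)c-d_0.
\end{equation}

Conversely, let $T$ be an $\A$-module. By \eqref{shift} it is a module for the degree zero part of $\f$. Let $L_\f(T)$ be the quotient of the induced $\f$-module by the largest graded submodule meeting $T$ trivially. The algebra $\DD$ acts on $L_\f(T)$ by $\f$-endomorphisms, so $S\otimes L_\f(T)$ is a $V$-module.

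\begin{proposition}\label{real}
If $T$ is an irreducible $\A$-module, then $L(T)\cong S\otimes L_\f(T)$.
\end{proposition}

\pf The toroidal fields generate $V$, so a graded $\g$-submodule of $S\otimes L_\f(T)$ is a $V$-submodule. By the Stone--von Neumann theorem \cite[Section 1.7]{FLM} it has the form $S\otimes\Omega$, where $\Omega$ is graded and stable under $\DD$ and $\f$. If $\Omega\ne0$, then it meets $T$, contains $T$, and hence equals $L_\f(T)$. \eop

\section{Modules of small growth}

In this section vector fields are lifted to $\g$, by Lemma \ref{coord}, according to the coordinates $\log t_0,t_1,\dots,t_N$. We write $\dd_i=\dd/\dd t_i$.

\begin{center}{\sl The centralizer of the Weyl algebra}\end{center}

Let $\mathfrak r=\dg\oplus\C k_0\oplus\C d_0$. Let $\p_0\subset\g_0$ be the subalgebra spanned by the elements $fr$, $f\,dt_i$ and $f\dd_i$, where $f\in\C[t_1,\dots,t_N]$ and $r\in\mathfrak r$. It has the abelian ideal $\kk=\p_0\cap\K$. Linear substitutions in $t_1,\dots,t_N$ preserve the cocycle, so $GL_N$ acts on $\p_0$ by automorphisms. The differential of this action is given by the operators $\ad(t_i\dd_s)$, since \eqref{tau} is exact when one argument is linear.

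Setting $\deg t_i=1$ gives a grading $\p_0=\bigoplus_{k\ge-1}\p_0^k$ with finite dimensional components. Put $\E=\sum_it_i\dd_i$. By Pieri's rule, for $k\ge1$ the $GL_N$-module $\p_0^k$ is generated by the highest weight vectors
\begin{equation}\label{hw}
t_1^kr\quad(r\in\mathfrak r),\qquad t_1^k\E,\qquad t_1^{k+1}\dd_N\quad(N\ge2),\qquad t_1^{k-1}dt_2\quad(N,k\ge2).
\end{equation}

Let $U=U(\p_0)/(k_0-c)$. The elements
\begin{equation}
x_i=c^{-1}t_ik_0,\qquad p_i=\dd_i
\end{equation}
generate a Weyl algebra $\Weyl_N\subset U$, with $[p_i,x_s]=\delta_{is}$. In particular every nonzero $\g_0$-module of level $c$ has dimension at least $N$.

The derivations $\ad x_i$ and $\ad p_i$ commute and are locally nilpotent on $U$. Taylor's formula therefore gives $U=\Weyl_N\otimes C$, where $C$ is the centralizer of $\Weyl_N$. Let $u\mapsto\wt u$ be the projection of $U$ onto $C$ along $\sum_ix_iU+\sum_iUp_i$. It is $GL_N$-equivariant.

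For $\xi\in\p_0$ the element $[\xi,x_i]$ lies in $\kk$ and so commutes with every $x_s$. Writing $\dd^\gamma$ for $(\ad p)^\gamma$, where $\gamma$ is a multi-index, we obtain
\begin{equation}\label{taylor}
\xi=\sum_\gamma\frac{x^\gamma}{\gamma!}\Big(\wt{\dd^\gamma\xi}+\sum_i\wt{\dd^\gamma[\xi,x_i]}\;p_i\Big).
\end{equation}
Hence the elements $\wt\xi$ generate $C$. Multiplying two expansions \eqref{taylor} and projecting to $C$ gives
\begin{equation}\label{dirac}
[\wt\xi,\wt\eta]=\wt{[\xi,\eta]}-\sum_i\wt{[\xi,x_i]}\;\wt{\dd_i\eta}+\sum_i\wt{[\eta,x_i]}\;\wt{\dd_i\xi}.
\end{equation}

Since $\wt p_i=0$, the grading of $C$ is nonnegative: $C=\bigoplus_{k\ge0}C^k$. The elements $e_{is}=\wt{t_i\dd_s}=t_i\dd_s-x_ip_s$ span a copy of $gl_N$ in $C^0$. Its adjoint action on $C$ is the differential of the action of $GL_N$. In particular, for $I=\sum_ie_{ii}$, the operator $\ad I$ is multiplication by $k$ on $C^k$.

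\begin{center}{\sl Local nilpotence}\end{center}

In the next three statements $T$ is a $U$-module of dimension less than $2N$.

\begin{lemma}\label{loc}
Let $F\subset U$ be a finite dimensional Lie subalgebra containing $1$, and let $z_1,\dots,z_l\in F$ be commuting elements with $[F,z_q]\subset\C z_q$. Suppose that the algebra generated by $F$ and the $z_q^{-1}$ contains $\Weyl_{2N}$. Then $z=z_1\cdots z_l$ is locally nilpotent on $T$.
\end{lemma}

\pf Otherwise some $w\in T$ has nonzero image in the localization $T[z^{-1}]$, on which $F$ and the $z_q^{-1}$ act. Since $Fz_q^{-1}=z_q^{-1}F$, a word of length $n$ in these operators sends $w$ into $z^{-n}F^{(l+1)n}w$. By \eqref{bern}, $\dim F^nw$ grows at least like $n^{2N}$, a contradiction. \eop

\begin{lemma}\label{nil}
Let $\xi$ be one of the vectors \eqref{hw}, and let $\zeta=\wt\xi$. For every $w\in T$ there is an $n$ such that $(\sigma\zeta)^nw=0$ for all $\sigma\in GL_N$.
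\end{lemma}

\pf First let $N=2$ and $\xi=t_1dt_2$, so that each $\sigma\zeta$ is a multiple of $\zeta$. Put $h_i=\wt{t_ih}$. By \eqref{dirac}, $[h_2,h_1]=\zeta$, and $\zeta$ commutes with $h_1$ and $h_2$. Let $F$ be the span of $1,x_i,p_i,h_1,h_2,\zeta,e_{11}$. The four pairs
$$(p_1,x_1),\quad(p_2,x_2),\quad(h_2,\zeta^{-1}h_1),\quad(\zeta^{-1}e_{11},\zeta)$$
generate $\Weyl_4$, so Lemma \ref{loc} applies. In all remaining cases either $N=1$ or the weight $\lambda$ of $\xi$ is nonzero on $sl_N$.

We may assume that $T$ is cyclic, and so of countable dimension as a vector space. Say that a property holds for {\sl generic} $\sigma$ if it holds outside a countable union of proper closed subsets of $GL_N$. It is enough to show that $\sigma\zeta$ is locally nilpotent for generic $\sigma$. Indeed, $GL_N$ is not a countable union of proper closed subsets, so one of the closed sets $\{\sigma:(\sigma\zeta)^nw=0\}$ is then all of $GL_N$.

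The property to be proved is preserved by extensions of modules. For $i\ne s$ the derivation $\ad e_{is}$ is locally nilpotent on $U$. So the vectors killed by a power of $e_{is}$ form a submodule, and $e_{is}$ is injective on the quotient. Pass to this submodule and repeat with the next root vector. At the end we reach a submodule on which all root vectors are locally nilpotent, and hence on which $sl_N$ is locally finite. In it the $\C[I]$-torsion is again a submodule, as $\ad I$ is semisimple on $U$. We are therefore reduced to three cases.

\smallskip
{\sl Case 1: some $e_{is}$ with $i\ne s$ is injective.} Put $e=e_{1N}$. All root vectors are conjugate, so the set of $\sigma$ for which $\sigma e$ is injective on a given finite dimensional subspace is open and nonempty. Thus $\sigma e$ is injective on $T$ for generic $\sigma$. After twisting $T$ by such a $\sigma$, we have to show that $\zeta$ is locally nilpotent when $e$ is injective.

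Choose $H_1,H_2$ in the span of $e_{11}$ and $I$ with
$$[H_1,e]=e,\qquad[H_2,\zeta]=\zeta,\qquad[H_1,\zeta]=[H_2,e]=0.$$
This is possible because $e$ has degree $0$ and $\zeta$ has degree $k\ne0$. Let $F$ be spanned by $1,x_i,p_i,e,\zeta,H_1,H_2$ and the elements $e_{1s},e_{sN}$ with $1<s<N$. Being a highest weight vector, $\zeta$ commutes with $e$, $e_{1s}$ and $e_{sN}$. So $F$ is a Lie algebra in which $\C e$ and $\C\zeta$ are ideals. The $N+(N-2)+2$ pairs
$$(p_i,x_i),\quad(e^{-1}e_{1s},e_{sN}),\quad(e^{-1}H_1,e),\quad(\zeta^{-1}H_2,\zeta)$$
generate $\Weyl_{2N}$. By Lemma \ref{loc}, $e\zeta$ is locally nilpotent. Since $e$ is injective, so is $\zeta$ locally nilpotent.

\smallskip
{\sl Case 2: $sl_N$ and $I$ are locally finite.} Here and in Case 3 the hypothesis is $GL_N$-invariant, so it suffices to treat $\sigma=1$. Suppose that $\zeta^lw\ne0$ for all $l$. We may take $w$ to be a weight vector for $sl_N$ and a generalized eigenvector for $I$. Let $Y=U(sl_N)w$ and let $Z$ be the span of $GL_N\zeta$. Both are finite dimensional.

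The $sl_N$-module $Z^lY$ contains $\zeta^lw$. It therefore has an irreducible submodule $Y_l$ in which the weight $l\lambda+\operatorname{wt}w$ occurs. If $N\ge2$, the highest weight $\Lambda$ of $Y_l$ satisfies $\Lambda_1-\Lambda_N\ge l-l_0$ for a constant $l_0$. For $1<s<N$, one of $\Lambda_1-\Lambda_s$ and $\Lambda_s-\Lambda_N$ is at least half of $\Lambda_1-\Lambda_N$. So Weyl's dimension formula gives an $\varepsilon>0$ such that, for large $l$,
\begin{equation}\label{weyl}
\dim Y_l\ge\varepsilon\,l^{N-1}.
\end{equation}
For $N=1$ this is trivial.

Let $F$ be the span of $1,x_i,p_i$. The evaluation map $\operatorname{Hom}_{sl_N}(Y_l,T)\otimes Y_l\to T$ is injective, and the first factor is an $\Weyl_N$-module. Applying \eqref{bern} to the inclusion $Y_l\to T$, regarded as a vector of this module, we get
\begin{equation}\label{count}
\dim F^nY_l\ge\varepsilon_Nn^N\dim Y_l.
\end{equation}
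The spaces $F^nY_l$ lie in distinct generalized eigenspaces of $I$. Summing over $l\le n$, we find that $\dim(F+Z)^{2n}Y$ grows at least like $n^{2N}$. This is a contradiction.

\smallskip
{\sl Case 3: $sl_N$ is locally finite and $T$ is torsion free over $\C[I]$.} Suppose again that no power of $\zeta$ kills the $sl_N$-weight vector $w$. Define $Y$, $Z$, $Y_l$ and $F$ as before. The element $I$ commutes with $\Weyl_N$ and $sl_N$, so the proof of \eqref{count} applies over the field $\C(I)$ to $\C(I)\otimes_{\C[I]}T$. Together with \eqref{weyl}, it shows that $F^nY_n$ contains at least $\varepsilon\varepsilon_Nn^{2N-1}$ vectors which are independent over $\C[I]$. Multiplying them by $1,I,\dots,I^n$ gives at least $\varepsilon\varepsilon_Nn^{2N}$ linearly independent vectors in $(F+Z+\C I)^{3n}Y$. This is again a contradiction. \eop

\begin{proposition}\label{vanish}
Every $w\in T$ is killed by $C^k$ for all large $k$.
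\end{proposition}

\pf For a linear form $\ell$ in $t_1,\dots,t_N$ put $u_\ell=\ell\E$. By Lemma \ref{nil} for $t_1\E$, each finite dimensional subspace of $T$ is killed by $\wt u_\ell^{\,n}$ for some $n$ independent of $\ell$. Hence the vectors $\wt\xi\,\wt u_\ell^{\,q}w$, for $\xi\in\p_0^2$, $q\ge0$ and all $\ell$, span a finite dimensional space, to which the same remark applies. By the binomial formula there is an $n_0$ such that
\begin{equation}\label{kill}
\big((\ad\wt u_\ell)^n\wt\xi\,\big)w=0\qquad\text{for all }\ell,\ \xi\in\p_0^2,\ n\ge n_0.
\end{equation}
We show that these elements can serve as the generators of $C$ in large degrees.

Filter $C$ by giving $\wt\xi$ order $0$ for $\xi\in\kk$ and order $1$ otherwise. By \eqref{dirac}, $\gr C$ is commutative. It is graded by order and by degree, and its component of bidegree $(0,0)$ is $\C$. Let $\mathfrak m$ be the sum of the other components. In degree $k$, the space $\mathfrak m/\mathfrak m^2$ is spanned by the images of $\kk^k$ and of $\p_0^k/\kk^k$.

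The derivation $\ad\wt u_\ell$ preserves the filtration and raises the degree by one, so it acts on $\mathfrak m/\mathfrak m^2$. In degrees $k\ge2$ this action is induced by $\ad u_\ell$ on $\kk$ and $\p_0/\kk$, because the two sums in \eqref{dirac} contribute only to $\mathfrak m^2$.

On $\kk$ and $\p_0/\kk$, the operator $\ad(t_1\E)$ takes each of the four vectors \eqref{hw} to the corresponding vector of degree $k+1$, multiplied respectively by
$$k,\qquad k-1,\qquad k,\qquad k-1/k.$$
These numbers are nonzero for $k\ge2$. The span of the elements $(\ad\wt u_\ell)^n\wt\xi$, with $n$ fixed, is $GL_N$-stable. Their symbols therefore span $\mathfrak m/\mathfrak m^2$ in degree $n+2$.

Consequently $\gr C$ is generated by the symbols of three groups of homogeneous elements:
\begin{enumerate}
\item[(a)] elements of $C^0$;
\item[(b)] finitely many elements $\zeta_1,\dots,\zeta_q$ of degrees between $1$ and $n_0+1$, each of the form $\sigma\zeta$ as in Lemma \ref{nil};
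\item[(c)] the elements in \eqref{kill}.
\end{enumerate}
Ordered monomials in these elements span $C$; we put (a) on the left and (c) on the right. A monomial involving (c) kills $w$. Since the elements (b) are locally nilpotent, only finitely many of the vectors $\zeta_1^{n_1}\cdots\zeta_q^{n_q}w$ are nonzero. So every monomial of large degree kills $w$. \eop

\begin{center}{\sl Polynomial families}\end{center}

It remains to pass from polynomials to Laurent polynomials. Suppose that the $x_i$ are bijective on a module $M$. Call a family $\xi_m$ of elements of $\g$ {\sl polynomial} if, for each $w\in M$, the vector $x^{-m}\xi_mw$ is a polynomial in $m$ with coefficients in $M$. We allow $m$ to range over $\Z^N$, a coordinate sublattice or a coordinate half-line.

For $\xi\in\g$ the operator $x^{-r}\xi x^r$ is an affine function of $r\in\Z^N$, because $[\xi,x_i]$ commutes with all $x_s$. Thus, if $\xi_m$ and $\eta_r$ are polynomial families, then
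\begin{equation}\label{prod}
x^{-m-r}\xi_m\eta_rw=x^{-m}(x^{-r}\xi_mx^r)(x^{-r}\eta_rw)
\end{equation}
is a polynomial in $(m,r)$. In this sense brackets of polynomial families are polynomial.

\begin{theorem}\label{poly}
Let $M$ be a module of level $c$ for $\g$ or for $\g_0$, with $\GK M<2N$. Then the $x_i$ are bijective on $M$. Each family $t_0^jt^mu$, $m\in\Z^N$, is polynomial, where $u\in\mathfrak r$, $u=dt_s$ or $u=\dd_s$, and where $j=0$ in the case of $\g_0$.
\end{theorem}

\pf Fix $i$, and write $t,x,p$ for $t_i,x_i,p_i$. For $n\in\Z$ put $\kappa_n=c^{-1}t^nk_0$ and $v_n=t^n\dd_i$, and let $x'=\kappa_{-1}$. For $n\ge0$, formula \eqref{taylor} reads
\begin{equation}\label{one}
\kappa_n=\sum_k\binom nkx^{n-k}\wt\kappa_k,\qquad v_n=\sum_k\binom nkx^{n-k}(\wt v_k+\wt\kappa_kp).
\end{equation}
By Proposition \ref{vanish}, only boundedly many $k$ contribute on a given vector. The automorphism $t\mapsto t^{-1}$ gives an expansion of the same kind for $\kappa_{-n}$ in powers of $x'$.

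Our first claim is that $x$ and $x'$ are bijective if $x$ is injective. We work in the localization of $M$ at $x$ as a $\C[x]$-module. Since $\kappa_n=-[v_{n+2},x']$, the second formula in \eqref{one} shows that $x^{-n}\kappa_nw$ is polynomial for $n\ge-2$. The first formula therefore remains valid for $n=-1$:
$$(xx'-1)w=\sum_{k\ge1}(-x)^{-k}\wt\kappa_kw.$$
Iterating gives $(xx'-1)^lw\in\sum_{k\ge l}x^{-k}C^kw$, which is zero for large $l$. So $xx'$ is bijective, and the claim follows. By symmetry, the same conclusion holds if $x'$ is injective.

Let $M'$ be the submodule of vectors killed by a power of $x$, and let $M''\subset M'$ be the submodule of those also killed by a power of $x'$. By \eqref{one} and its mirror image, a vector of $M''$ is killed by $v_{n+1}$ and $\kappa_{-n}$ for large $n$. But $[v_{n+1},\kappa_{-n}]=-n$, so $M''=0$. Thus $x'$ is injective on $M'$. By the claim $x$ is bijective on $M'$, which forces $M'=0$. Applying the claim to $M$, we see that $x$ is bijective.

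Next we show that $v_n$, $n\in\Z$, is a polynomial family. Let $Q(n)$ be the polynomial equal to $x^{-n}v_nw$ for $n\ge0$. For $l\ge2$ we have
$$[v_{1-l},v_{n+l}]=(n+2l-1)v_n\qquad(n\ne1),$$
since the cocycle is a multiple of the exact form $t^{n-2}dt$. By \eqref{prod} the left side is a polynomial family on $n\ge-l$. Comparison for $n\ge2$ shows that its polynomial is $(n+2l-1)Q(n)$. Hence $x^{-n}v_nw=Q(n)$ for $-l\le n<0$, and $l$ is arbitrary.

Finally, let $f\in\R$ be a monomial not involving $t_i$. For $u\in\dg$ or $u=k_0$ we have
\begin{equation}\label{step}
[v_n,t_ifu]-[v_{n+1},fu]=t_i^nfu.
\end{equation}
Using this for $i=1,\dots,N$ in turn, we see from \eqref{prod} that $t_0^jt^mu$ is a polynomial family. The case $u=dt_s$ follows from $t_0^jt^mdt_s=[t_sh,t_0^jt^mh]$. For $u=d_0$ and $u=\dd_s$, formula \eqref{step} holds up to cocycle terms, with a factor $2$ on the right if $u=\dd_i$. The cocycle terms are combinations, with polynomial coefficients, of shifts of the families in $\K$ already treated. So the same induction applies. \eop

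\section{Modules for toroidal VOAs}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\ge1$, $\mu,\nu\in\C$ and $c\ne0$. The following hold for each of the algebras $\g$ and $\g_\tau$.

(1) Let $M$ be an irreducible bounded module of level $c$ whose top $T$ satisfies $\GK T<2N$. Then $T$ is an irreducible $\A$-module on which $\g_0$ acts by \eqref{top}, and
$$M\cong S\otimes L_\f(T).$$
Thus $M$ is a $V$-module, and the toroidal algebra acts by the vertex operators of Theorem \ref{known}.

(2) There are irreducible bounded modules of level $c$ with $\GK T=2N$ which do not come from $V$-modules. Some of them are weight modules for $d_1,\dots,d_N$.
\end{theorem}

\pf (1) Let $T_1$ be the space of vectors of $T$ killed by all $C^k$ with $k>0$. For $w\ne0$, Proposition \ref{vanish} gives a largest $k$ with $C^kw\ne0$, and then $C^kw\subset T_1$. So $T_1\ne0$.

The space $T_1$ is stable under $U=\Weyl_N\otimes C$ and under the $x_i^{-1}$. For $w\in T_1$ and $u$ as in Theorem \ref{poly}, the polynomial $x^{-m}(t^mu)w$ therefore takes values in $T_1$ when all $m_i\ge0$. Hence it does so for all $m$. Thus $T_1$ is a $\g_0$-submodule, and $T_1=T$.

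Now \eqref{taylor} shows that, for a polynomial $f$ and $r\in\mathfrak r$, the action on $T$ is
$$fr\mapsto f(x)r,\qquad f\,dt_s\mapsto0,\qquad f\dd_s\mapsto f(x)p_s+\sum_i(\dd_if)(x)e_{is}.$$
By Theorem \ref{poly} these formulas hold for all $f\in\R_N$. The lifts of vector fields used here differ from the original ones by elements of $\sum_s\R_Nk_s$, which act as zero. Put
$$\vartheta_s=x_sp_s+e_{ss},\qquad E_{is}=x_sx_i^{-1}e_{is}.$$
The operators $x_i^{\pm1},\vartheta_i$ satisfy the relations of $\DD$, and the $E_{is}$ satisfy those of $gl_N$. These two sets commute with each other and with $\dg\oplus\C d_0$. So $T$ is an $\A$-module. Since $t^md_s=t^mt_s\dd_s$, the formulas above become \eqref{top}. Proposition \ref{real} finishes the proof of (1).

(2) We give two irreducible $\g_0$-modules of level $c$ on which the action is not of the form \eqref{top}. In each, $\g_0$ acts by differential operators on a holonomic module in $2N$ variables. The dimension is therefore at most $2N$, and by (1) it equals $2N$. In both examples $t^mg$, $t^md_0$ and $t^mk_s$ act as zero.

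\smallskip
{\sl Two points.} For a point $q$ of the torus let $\delta_q=\DD/\sum_i\DD(x_i-q_i)$. Make it an irreducible $\g_0$-module of level $c/2$ by \eqref{top}, with $\dg\oplus gl_N\oplus\C d_0$ acting trivially. Take $q=(1,\dots,1)$, $q'=(3,1,\dots,1)$ and $T=\delta_q\otimes\delta_{q'}$.

Each vector of $\delta_q$ is killed by the functions and vector fields which vanish to a high enough order at $q$. By the Chinese remainder theorem, a submodule of $T$ is therefore stable under the action on each factor separately. Both factors have only scalar endomorphisms, so $T$ is irreducible. On the product of the two generators, $c^{-1}t_1^nk_0$ has eigenvalue $(1+3^n)/2$. This is not multiplicative in $n$, so \eqref{top} fails.

\smallskip
{\sl A weight module.} Let $\Delta$ be the irreducible module for the Weyl algebra in variables $\eta_1,\dots,\eta_N$ generated by a vector killed by all $\eta_i-1$. On $T=\C[x_1^{\pm1},\dots,x_N^{\pm1}]\otimes\Delta$ put
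$$t^mk_0\mapsto cx^m,\qquad t^md_s\mapsto x^m\Big(\vartheta_s+(m\cdot\eta)\frac{\dd}{\dd\eta_s}+m_s(m\cdot\eta)\Big).$$
Without the last term this is \eqref{top}, with $E_{is}=\eta_i\,\dd/\dd\eta_s$. The last term contributes $(m_im_s-r_ir_s)\big((m+r)\cdot\eta\big)x^{m+r}$ to both sides of the relation
$$[t^rd_i,t^md_s]=m_it^{m+r}d_s-r_st^{m+r}d_i.$$
So we have a representation, and it is a weight module.

Separating the coefficients in $m$, we see that the image of $U(\g_0)$ contains $\DD$, the $\eta_i$ and the $\eta_i\,\dd/\dd\eta_s$. The $\eta_i$ are locally finite and invertible, so a submodule is also stable under the $\dd/\dd\eta_s$. Thus $T$ is irreducible. The action is not of the form \eqref{top}, because $x^{-m}(t^md_s)$ has degree two in $m$. \eop

The algebra $\A$ is a quotient of the enveloping algebra of a finite dimensional Lie algebra, so its irreducible modules have integral dimension. Hence the only possible values of $\GK T$ below $2N$ are $N,N+1,\dots,2N-1$. The least of these admits the following description.

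\begin{corollary}
The irreducible bounded modules of level $c\ne0$ with $\GK T=N$ are exactly the modules
$$S\otimes\mathcal N\otimes L_\f(\dot V\otimes W).$$
Here $\mathcal N$ is an irreducible holonomic $\DD$-module, $\dot V$ and $W$ are finite dimensional irreducible modules for $\dg$ and $gl_N$, and $d_0$ acts on $\dot V\otimes W$ by a scalar.
\end{corollary}

\pf By Theorem \ref{main}, $T$ is an irreducible $\A$-module of dimension $N$. A nonzero cyclic $\DD$-submodule of $T$ is holonomic. It thus has finite length and contains an irreducible submodule $\mathcal N$. The sum of all $\DD$-submodules isomorphic to $\mathcal N$ is $\A$-stable. So $T=\mathcal N\otimes E$ for an irreducible module $E$ over $\dg\oplus gl_N\oplus\C d_0$. Such a product has dimension $N+\GK E$, which equals $N$ precisely when $E$ is finite dimensional. Now apply Proposition \ref{real}. \eop

Taking $\mathcal N=x^\lambda\C[x_1^{\pm1},\dots,x_N^{\pm1}]$ with $\lambda\in\C^N$ gives back the modules of \cite{BBS} and \cite{B1}.

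\section{Jet VOAs and reducible modules}

We now lift vector fields according to the coordinates $t_0,\dots,t_N$, and write $\dd_0=\dd/\dd t_0$. By Lemma \ref{coord}, the families of Theorem \ref{poly} remain polynomial after this change. For $f\in\R_N$ define fields by their modes:
\begin{equation}\label{modes}
\begin{aligned}
g(f)_{(n)}&=t_0^nfg,&K_\alpha(f)_{(n)}&=t_0^nf\,dt_\alpha,\\
D_s(f)_{(n)}&=t_0^nf\dd_s,&L(f)_{(n)}&=-t_0^nf\dd_0.
\end{aligned}
\end{equation}
The letter $u$ will stand for any of $g,K_\alpha,D_s,L$.

The modes with $f$ a polynomial span a subalgebra $\p\subset\g$. Its bracket is given by differential expressions with constant coefficients, so $\p$ is a vertex Lie algebra. Let $V_\p$ be its universal enveloping vertex algebra of level $c$. Bounded $\p$-modules of level $c$ are then the same as nonnegatively graded $V_\p$-modules \cite{DLM}.

The vectors $X_i=c^{-1}K_0(t_i)$ and $P_i=D_i(1)$ generate a $\beta\gamma$-system $\mathcal S\subset V_\p$, with only the nonzero brackets $[P_{i(n)},X_{i(-n-1)}]=1$. Its modes of degree zero are $X_{i(-1)}=x_i$ and $P_{i(0)}=p_i$. We regard $\mathcal S$ as the polynomial ring in the modes with negative index, and abbreviate $X_{i(-1)},X_{i(-2)},2X_{i(-3)},P_{i(-1)}$ to $X_i,X_i',X_i'',P_i$.

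On $V_\p$ the operators $P_{i(0)}$ are locally nilpotent, and the other modes with nonnegative index lower the conformal weight. The Stone--von Neumann theorem therefore gives
\begin{equation}
V_\p=\mathcal S\otimes\W,
\end{equation}
where $\W$ is the commutant of $\mathcal S$. We call $\W$ the {\sl jet VOA}. Let $u^\gamma\in\W$ be the constant term of $u(t^\gamma)$ with respect to $\mathcal S$.

\begin{lemma}\label{formulas}
For a polynomial $f$ put $f_\gamma=(\dd^\gamma f)(X)/\gamma!$. Then, with summation over $\gamma$ and $i$,
\begin{align*}
g(f)&=f_\gamma\otimes g^\gamma,\\
K_0(f)&=f_\gamma\otimes K_0^\gamma,\\
K_s(f)&=f_\gamma\otimes K_s^\gamma+X_s'f_\gamma\otimes K_0^\gamma,\\
D_s(f)&=f_\gamma\otimes D_s^\gamma+c^{-1}P_sf_\gamma\otimes K_0^\gamma,\\
L(f)&=f_\gamma\otimes L^\gamma+X_i'f_\gamma\otimes D_i^\gamma+c^{-1}P_if_\gamma\otimes K_i^\gamma\\
&\qquad+\big(c^{-1}X_i'P_if_\gamma+\mu X_i''(\dd_if)_\gamma\big)\otimes K_0^\gamma.
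\end{align*}
In particular the vectors $u^\gamma$ generate $\W$.
\end{lemma}

\pf From the bracket of $\p$, the only nonzero products $P_{i(n)}u(f)$ and $X_{i(n)}u(f)$ with $n\ge0$ are
\begin{align*}
P_{i(0)}u(f)&=u(\dd_if),&P_{i(1)}K_s(f)&=\delta_{is}K_0(f),\\
P_{i(1)}L(f)&=D_i(f),&P_{i(2)}L(f)&=2\mu K_0(\dd_if),\\
X_{i(0)}D_s(f)&=-c^{-1}\delta_{is}K_0(f),&X_{i(0)}L(f)&=-c^{-1}K_i(f).
\end{align*}
On $\mathcal S\otimes\W$ we have $P_{i(n)}=\dd/\dd X_{i(-n-1)}$ and $X_{i(n)}=-\dd/\dd P_{i(-n-1)}$ for $n\ge0$. The stated formulas are therefore the Taylor expansions of the vectors $u(f)$. \eop

Let $\Omega=\bigoplus_{n\ge0}\Omega_n$ be a graded $\W$-module with a commuting action of $\DD$ which preserves degrees. We call $\Omega$ a {\sl jet module} if, for each $w\in\Omega$, each $u$ and each $n$,
\begin{equation}\label{finite}
u^\gamma_{(n)}w=0\qquad\text{for all but finitely many }\gamma.
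\end{equation}
Identify $S$ with the Fock space for the modes of $X_i$ and $P_i$ of nonzero degree. Then $S\otimes\Omega$ is a $V_\p$-module, with $p_i=\dd/\dd x_i$. For a Laurent polynomial $f$ we define, as in \cite{MSV},
\begin{equation}\label{laurent}
f(X(z))=\sum_\gamma\frac{(\dd^\gamma f)(x)}{\gamma!}\,(X(z)-x)^\gamma.
\end{equation}
The modes of $X(z)-x$ commute and have nonzero degree, so only finitely many terms contribute between two given homogeneous spaces. With the $X_i$ thus inverted, $\mathcal S$ takes over the role of $V^+_{Lat}$.

\begin{theorem}\label{jets}
Let $c\ne0$. The following hold for each of the algebras $\g$ and $\g_\tau$.

(1) If $\Omega$ is a jet module, the formulas of Lemma \ref{formulas}, applied to all $f\in\R_N$, make $S\otimes\Omega$ a bounded module of level $c$. The functor $\Omega\mapsto S\otimes\Omega$ is fully faithful.

(2) Every bounded module $M$ of level $c$ with $\GK M<2N$ is isomorphic to one of these.

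(3) Statement (2) is false for $\GK M=2N$.
\end{theorem}

\pf (1) For $f=t^m$ we have $f_\gamma=\binom m\gamma X^{m-\gamma}$. Apply a fixed mode of one of the right hand sides to a fixed vector. Since $S$ and $\Omega$ are nonnegatively graded, only finitely many mode indices of the $u^\gamma$ occur. By \eqref{finite}, only finitely many $\gamma$ occur. These bounds do not depend on $m$, so by \eqref{laurent} the operators $u(t^m)_{(n)}$ form a polynomial family.

When all $m_i\ge0$, these operators give the action of $\p$. In particular their double commutators with the $x_i$ vanish for such $m$, and hence for all $m$. So \eqref{prod} applies to them. Each bracket relation of $\g$, and each relation $d(t_0^nt^m)=0$, now becomes a polynomial identity in the exponents. It holds when the exponents are large and positive, and so it holds identically.

A homomorphism of graded $\g$-modules commutes with $V_\p=\mathcal S\otimes\W$. It therefore comes from a unique homomorphism of jet modules. Conversely, a homomorphism of jet modules commutes with the operators just defined.

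(2) Restriction to $\p$ makes $M$ a module for $\mathcal S\otimes\W$. Let $\Omega$ be the space killed by those modes of $X_i$ and $P_i$ which lower the degree. Then $M=S\otimes\Omega$, and $\Omega$ is stable under $\W$ and $\Weyl_N$. By Theorem \ref{poly} the $x_i$ are bijective, so $\Omega$ is a $\DD$-module.

Let $\Pi:M\to\Omega$ take the constant term with respect to $S$. For $w\in\Omega$ and all $m_i\ge0$, Lemma \ref{formulas} gives
$$x^{-m}\,\Pi\,u(t^m)_{(n)}w=\sum_\gamma\binom m\gamma x^{-\gamma}\big(u^\gamma_{(n)}w+w_\gamma\big).$$
Here $w_\gamma=0$ for $u=g,K_\alpha$. For $u=D_s,L$, it is a linear combination of the vectors $(K_\alpha^\gamma)_{(n-1)}p_iw$. The left side is a polynomial in $m$ by Theorem \ref{poly}, so only finitely many terms on the right are nonzero. This proves \eqref{finite}, first for $g$ and $K_\alpha$ and then for $D_s$ and $L$.

Thus $\Omega$ is a jet module. The given action of $\g$ and the action from (1) both consist of polynomial families, and they agree on $\p$. Hence they are equal.

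(3) Let $\delta_q$ and $\delta_{q'}$ be as in the proof of Theorem \ref{main}, and put $M=L(\delta_q)\otimes L(\delta_{q'})$. By Proposition \ref{real}, each homogeneous space of $M$ is the tensor product of $\delta_q\otimes\delta_{q'}$ with a finite dimensional space. The algebra $\g_0$ acts on it by matrices over $\DD\otimes\DD$, so $\GK M\le2N$, with equality on the top. On the product of the two generators, $x_1^{-n}(c^{-1}t_1^nk_0)$ has eigenvalue $(1+3^n)/2^{n+1}$. This is not a polynomial in $n$, so $M$ is not one of the modules in (1). \eop

Finally, no proper quotient of $\W$ would suffice in Theorem \ref{jets}. Grade $\W$ by $\deg t_i=1$. The Poincar\'e--Birkhoff--Witt theorem shows that $\W=\bigoplus_{k\ge0}\W^k$, and that each $\W^k$ has finite dimensional conformal weight spaces. Hence
$$\Omega=\C[x_1^{\pm1},\dots,x_N^{\pm1}]\otimes\W/\W^{>k}$$
is a jet module. Each homogeneous space of $S\otimes\Omega$ is $\Z^N$-graded with bounded multiplicities, so $\GK(S\otimes\Omega)=N$. Every nonzero vector of $\W$ acts nontrivially on these modules for large $k$. Jets of all orders are therefore needed already at the least possible rate of growth.

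\end{document}
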